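\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ov}{\overline}

\title{Fast Fourier transforms on the Grassmann graphs, the dual polar graphs and the subspace lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fourier transform on any Grassmann graph or dual polar graph with $N$ vertices is shown to be computable with $O(N\log N)$ arithmetic operations. The implied constant is independent of the field, the dimension and the type of the polar space. The same bound is obtained for every matrix in the Bose--Mesner algebras of these graphs and for the zeta and M\"obius transforms of the subspace lattices.
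\end{abstract}

\section{Introduction}

A function on a distance-transitive graph is analysed by expanding it in eigenvectors of the adjacency matrix. For the hypercube this is the Walsh--Hadamard transform, which takes $O(N\log N)$ operations, $N$ being the number of vertices. Finding comparable algorithms for other finite groups and homogeneous spaces is a long-standing problem. Umans \cite{Umans} obtained $O(|G|^{\omega/2+\epsilon})$ operations for every finite group $G$, where $\omega$ is the exponent of matrix multiplication. Quasi-linear bounds have recently been reached for solvable groups and $SL_2(\F_q)$ \cite{SL2}. These results do not help much on a space $G/P$, which is usually far smaller than $G$.

Several algorithms work on the graph itself. Driscoll, Healy and Rockmore \cite{DHR} treated the functions that depend only on the distance to a vertex. Maslen, Orrison and Rockmore \cite{MOR} compute the projections of an arbitrary function on the eigenspaces by repeated multiplication with the adjacency matrix. Iglesias and Natale \cite{IN} gave a fast transform for the Johnson graphs. Among the classical distance-transitive graphs, the Hamming graphs and the forms graphs are covered by the abelian FFT. This leaves the Grassmann graphs and the dual polar graphs, with the graphs derived from them. On these graphs a single multiplication by the adjacency matrix, carried out clique by clique, takes about $q^{D-1}N$ operations, where $D$ is the diameter. For fixed $D\geq2$, the overhead is a power of $N$.

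A similar overhead appears for the zeta transform of the lattice of subspaces of $\F_q^n$. The algorithm of Bj\"orklund et al.\ \cite{BHK} takes $O(q^{n-1}N)$ operations. That of Kaski, Kohonen and Westerb\"ack \cite{KKW} is linear in the number of edges of the Hasse diagram, which has order $q^{\lceil n/2\rceil-1}N$. Convolution on this lattice, which we do not discuss, is the subject of recent work by Perles and Weinstein \cite{PW}.

Our main result is that $O(N\log N)$ operations suffice, with an absolute constant, for the Fourier transform on every Grassmann graph and on every dual polar graph of each of the six types. The same holds for the zeta transform. To our knowledge, not even a bound $N^{1+o(1)}$ uniform in $q$ was known for these Fourier transforms.

The proof relies on known decompositions. Restriction to a parabolic subgroup underlies the addition theorems of Dunkl \cite{Dunkl} and Stanton \cite{Stanton}. For the subspace lattice we use the recursive basis of Srinivasan \cite{Sri}. For dual polar graphs we use the reduction to weighted subspace lattices that Bernard, Cramp\'e and Vinet \cite{BCV} proved for the symplectic type with $q$ prime. We extend this reduction to all types and all fields, and bound the cost of each change of basis. For three of the types the relevant unipotent group is in general non-abelian, and an additional operator has to be diagonalized quickly.

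Section~\ref{s2} fixes the model of computation. Section~\ref{s3} gives coordinates on the dual polar graphs, and section~\ref{s4} block-diagonalizes their adjacency matrices. Section~\ref{s5} treats the subspace lattices and the Grassmann graphs. The transform on dual polar graphs is assembled in section~\ref{s6}. The additional operator is handled in appendix~\ref{app}.

\section{Fourier transforms on distance-transitive graphs}\label{s2}

Let $\Gamma$ be a distance-transitive graph with adjacency matrix $A$. The eigenspaces of $A$ are the irreducible constituents of the permutation module of $\operatorname{Aut}\Gamma$ \cite{BCN}. A \emph{Fourier transform} on $\Gamma$ is a unitary matrix $\mathcal F$ such that $\mathcal FA\mathcal F^{-1}$ is diagonal. As is usual for generalized Fourier transforms, the basis inside each constituent may be chosen freely. The \emph{Bose--Mesner algebra} consists of the polynomials in $A$. It contains the distance matrices and the projectors on the eigenspaces.

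We use linear straight-line programs over $\C$. An \emph{operation} computes $\alpha x+\alpha' y$ from two available values $x,y$, with constants $\alpha,\alpha'$ independent of the input. Reordering coordinates is free. The \emph{cost} of a matrix is the number of operations needed to apply it to a vector. Logarithms are in base $2$, and all implied constants are absolute.

A unitary matrix of order $M$ is called \emph{fast} if it and its inverse have cost $O(M\log 2M)$. Direct sums of fast matrices are fast, and so are products of a bounded number of them. We need two standard facts.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] The unitary discrete Fourier transform (DFT) of any finite abelian group is fast.
\item[(ii)] A Hermitian matrix of order $M$ having an eigenspace of codimension at most $k$ is diagonalized by a unitary matrix which, like its inverse, has cost $O(kM)$.
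\end{enumerate}
\end{lemma}
\begin{proof}
For (i), see \cite{BCT}. For (ii), choose orthonormal eigenvectors spanning the orthogonal complement of the eigenspace. A product of at most $k$ Householder reflections sends them to multiples of coordinate vectors. Each reflection is the identity minus a matrix of rank one, and has cost $O(M)$.
\end{proof}

Throughout, $K=\F_q$ and $[a]=(q^a-1)/(q-1)$. We write $\C[X]$ for the space of complex functions on a finite set $X$.

\section{Dual polar graphs}\label{s3}

\subsection{The definition of the graphs}

The six types can be described together. Fix an automorphism $a\mapsto\bar a$ of $K$ of order at most two, a sign $\varepsilon$, an additive subgroup $\Lambda\subseteq K$ and a $K$-space $Z$, as in the following table \cite{BCN}.
\begin{center}
\begin{tabular}{l|ccccc}
type & $\bar a$ & $\varepsilon$ & $\Lambda$ & $\dim Z$ & $e$\\ \hline
$C_D$ & $a$ & $-1$ & $K$ & $0$ & $1$\\
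$D_D,\ B_D,\ {}^2D_{D+1}$ & $a$ & $1$ & $0$ & $0,\ 1,\ 2$ & $0,\ 1,\ 2$\\
${}^2A_{2D-1},\ {}^2A_{2D}$ & $a^{\sqrt q}$ & $1$ & $\{t:t+\bar t=0\}$ & $0,\ 1$ & $\frac12,\ \frac32$
\end{tabular}
\end{center}
In each case $q^e=|Z||\Lambda|$. Sesquilinear forms are linear in the first argument, and we put $m^*(u,w)=\ov{m(w,u)}$.

Let $\beta_0$ be a sesquilinear form on $Z$ with $\beta_0(z,z)\notin\Lambda$ for $z\neq0$, and let $B_0=\beta_0+\varepsilon\beta_0^*$. For $q$ even, the graphs of types $B_D$ and $C_D$ are isomorphic \cite{BCN}. We may thus take $q$ odd in type $B_D$, and then $B_0$ is always non-degenerate.

Let $E$ be a $K$-space of dimension $D$ and let $x_0$ be the space of conjugate-linear functionals on $E$. On $V=x_0\oplus Z\oplus E$, set
\[
\beta(\xi+z+u,\ \xi'+z'+u')=\xi(u')+\beta_0(z,z').
\]
For a $K$-space $Y$, let $\cA(Y)$ be the additive group of sesquilinear forms $m$ on $Y$ such that
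\[
m+\varepsilon m^*=0\qquad\text{and}\qquad m(u,u)\in\Lambda\quad\text{for all }u\in Y.
\]
These are the symmetric, alternating or skew-Hermitian forms, according to the row of the table. Note that $m-\varepsilon m^*\in\cA(Y)$ for every sesquilinear form $m$.

A subspace $y\subseteq V$ is \emph{totally singular} if $\beta|_y\in\cA(y)$. The maximal ones have dimension $D$ and are the vertices of the dual polar graph. Two vertices are adjacent when their intersection has dimension $D-1$. Orthogonality in $V$ refers to the form $\beta+\varepsilon\beta^*$.

\subsection{Coordinates}

For $Y\subseteq E$, put $P(Y)=\Hom(Y,Z)\times\cA(Y)$. If $\dim Y=i$, then
\begin{equation}\label{size}
|P(Y)|=q^{ei+i(i-1)/2}.
\end{equation}
To $(b,m)\in P(Y)$ we associate the subspace
\[
y(Y,b,m)=\{\xi+bu+u:\ u\in Y,\ \ \xi(w)=m(u,w)-\beta_0(bu,bw)\ \ \forall w\in Y\}.
\]

\begin{lemma}\label{param}
Each vertex is equal to $y(Y,b,m)$ for exactly one triple $(Y,b,m)$, and each triple gives a vertex.
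\end{lemma}
\begin{proof}
The subspace $y(Y,b,m)$ has dimension $D$. On it, $\beta$ is the pull-back of $m$, so it is a vertex.

Conversely, let $y$ be a vertex and let $Y$ be its projection to $E$. By the condition on $\beta_0$, the kernel of the projection is $y\cap x_0$. This kernel annihilates $Y$, and equals the annihilator of $Y$ by a dimension count. For $u\in Y$, a lift $\xi+z+u\in y$ therefore determines $bu=z$ and $\xi|_Y$. Finally $\beta|_y$ descends to a form $m\in\cA(Y)$.
\end{proof}

For $\varphi\in Y^*$, $\lambda\in Z$ and $t\in\Lambda$, define the \emph{move}
\begin{equation}\label{move}
(b,m)\cdot(\varphi,\lambda,t)=(b+\varphi\lambda,\ m+\Delta),
\end{equation}
where $\varphi\lambda$ is the map $u\mapsto\varphi(u)\lambda$, and $\Delta=\Delta(b;\varphi,\lambda,t)\in\cA(Y)$ is
\begin{equation}\label{delta}
\Delta(u,w)=t\varphi(u)\ov{\varphi(w)}+\beta_0(bu,\lambda)\ov{\varphi(w)}-\varepsilon\varphi(u)\ov{\beta_0(bw,\lambda)}.
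\end{equation}
For $c\in K^\times$, the triples $(c\varphi,\lambda,t)$ and $(\varphi,c\lambda,c\bar ct)$ give the same move.

\begin{lemma}\label{adj}
Two vertices $y=y(Y,b,m)$ and $y'=y(Y',b',m')$ are adjacent exactly in the following cases.
\begin{enumerate}
\item[(a)] One of $Y,Y'$ is a hyperplane of the other, and the coordinates on the smaller space are the restrictions of those on the larger one.
\item[(b)] $Y=Y'$ and $(b',m')=(b,m)\cdot(\varphi,\lambda,t)$ with $\varphi\neq0$ and $(\lambda,t)\neq(0,0)$.
\end{enumerate}
In case (b), the triple $(\varphi,\lambda,t)$ is unique up to the rescaling above.
\end{lemma}
\begin{proof}
Put $U=y\cap x_0$ and $U'=y'\cap x_0$. Suppose that $y,y'$ are adjacent and $Y\neq Y'$. We may assume that some $\xi\in U$ is not in $U'$, so that $y=(y\cap y')\oplus K\xi$. Every vector of $U'$ is then orthogonal to $y$, and lies in $y$ by maximality. Hence $U'=U\cap y'$ is a hyperplane of $U$, and $Y$ is a hyperplane of $Y'$. Moreover $y\cap y'=y'\cap\xi^\perp$ is the preimage of $Y$ in $y'$. This gives (a), whose converse is clear.

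Now let $Y=Y'$. Put $M(u,w)=m(u,w)-\beta_0(bu,bw)$ and define $M'$ likewise. The codimension of $y\cap y'$ in $y$ is the rank of the linear map
\[
u\mapsto\big((b'-b)u,\ (M'-M)(u,\cdot)\big).
\]
This rank is one if and only if $b'=b+\varphi\lambda$ and $(M'-M)(u,w)=\varphi(u)\nu(w)$, where $\varphi\neq0$, $\nu$ is conjugate-linear and $(\lambda,\nu)\neq(0,0)$. Expanding $\beta_0(b'u,b'w)$ gives
\[
(m'-m)(u,w)=\Delta(b;\varphi,\lambda,0)(u,w)+\varphi(u)\nu'(w),
\]
with $\nu'(w)=\nu(w)+B_0(\lambda,bw)+\beta_0(\lambda,\lambda)\ov{\varphi(w)}$. The form $\varphi(u)\nu'(w)$ lies in $\cA(Y)$ if and only if $\nu'=t\bar\varphi$ with $t\in\Lambda$. This gives (b). Uniqueness holds because a map of rank one determines its two factors up to a scalar.
\end{proof}

By lemma~\ref{param}, the space of functions on the vertices is $\bigoplus_{Y\subseteq E}\C[P(Y)]$. Let $\mathcal R$ send a function on $P(Y)$ to the sum of its pull-backs to the sets $P(Y')$, where $Y'$ has $Y$ as a hyperplane. Let $G$ act on $\C[P(Y)]$ by summing over all moves:
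\[
(Gf)(b,m)=\sum_{\varphi\in Y^*}\sum_{\lambda\in Z}\sum_{t\in\Lambda}f\big((b,m)\cdot(\varphi,\lambda,t)\big).
\]
When $\dim Y=i$, exactly $q^i+q^e-1$ triples give the trivial move. Lemma~\ref{adj} thus yields
\begin{equation}\label{AFR}
A=\mathcal R+\mathcal R^t+F,\qquad F=\frac{G-q^i-q^e+1}{q-1}\quad\text{on }\C[P(Y)].
\end{equation}

\section{Invariant subspaces of the adjacency matrix}\label{s4}

Restriction maps $\cA(E)$ onto $\cA(Y)$. We say that a character $\chi$ of $\cA(E)$ \emph{lives on} $Y$ if it factors through this map, and we then regard it as a character of $\cA(Y)$. A basis adapted to $Y$ and $Y'$ shows that a form vanishing on $Y\cap Y'$ is the sum of a form vanishing on $Y$ and a form vanishing on $Y'$. Consequently there is a subspace $Y_\chi$ such that $\chi$ lives on $Y$ if and only if $Y\supseteq Y_\chi$.

For each $\chi$, fix a complement $C=C_\chi$ of $Y_\chi$ in $E$. In the same way, a character $\eta$ of $\Hom(C,Z)$ has a smallest subspace $C_\eta\subseteq C$ on which it lives. Put
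\[
Y_{\chi\eta}=Y_\chi\oplus C_\eta,\qquad
Z_\eta=\{\lambda\in Z:\ \eta(\varphi\lambda)=1\ \ \forall\varphi\in C^*\}.
\]
The set $Z_\eta$ is a $K$-subspace of $Z$.

If $Y\supseteq Y_{\chi\eta}$, then $Y=Y_\chi\oplus(Y\cap C)$. For $f\in\C[\Hom(Y_\chi,Z)]$, define a function on $P(Y)$ by
\begin{equation}\label{basis}
\ket{Y,\chi,\eta,f}(b,m)=\left(\frac{|\Hom(Y_\chi,Z)|}{|P(Y)|}\right)^{1/2}\chi(m)\,\eta(b|_{Y\cap C})\,f(b|_{Y_\chi}).
\end{equation}

\begin{lemma}\label{stage}
Let $f$ run over the characteristic functions of points. For fixed $Y$, the vectors \eqref{basis} form an orthonormal basis of $\C[P(Y)]$, and the change to this basis is fast.
\end{lemma}
\begin{proof}
For each $b$, apply the DFT of $\cA(Y)$. Then, for each $\chi$ and each $b|_{Y_\chi}$, apply the DFT of $\Hom(Y\cap C_\chi,Z)$.
\end{proof}

Let $W(\chi,\eta)$ be the span of the vectors \eqref{basis} as $Y$ and $f$ vary. These spaces form an orthogonal decomposition of the space of functions on the vertices. Define an operator on $\C[\Hom(Y_\chi,Z)]$ by
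\begin{equation}\label{Phi}
(\Phi_{\chi\eta}f)(b)=\sum_{\varphi\in Y_\chi^*}\sum_{\lambda\in Z_\eta}\sum_{t\in\Lambda}\chi\big(\Delta(b;\varphi,\lambda,t)\big)\,f(b+\varphi\lambda).
\end{equation}
In type $C_D$ with $q$ prime, the next proposition is the reduction of \cite{BCV}.

\begin{proposition}\label{block}
Let $Y\supseteq Y_{\chi\eta}$, $i=\dim Y$ and $r=\dim Y_\chi$. Then
\begin{align}
\mathcal R\ket{Y,\chi,\eta,f}&=q^{(i+e)/2}\sum_{Y'}\ket{Y',\chi,\eta,f},\label{Ract}\\
G\ket{Y,\chi,\eta,f}&=q^{i-r}\ket{Y,\chi,\eta,\Phi_{\chi\eta}f},\label{Gact}
\end{align}
where $Y'$ runs over the subspaces having $Y$ as a hyperplane. In particular, $\Phi_{\chi\eta}$ is Hermitian, and $W(\chi,\eta)$ is invariant under $\mathcal R$, $\mathcal R^t$ and $F$.
\end{proposition}
\begin{proof}
The pull-back of \eqref{basis} to $P(Y')$ is given by the same expression with the old normalization. By \eqref{size}, $|P(Y')|/|P(Y)|=q^{i+e}$, and \eqref{Ract} follows.

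For \eqref{Gact}, split $\varphi\in Y^*$ into its restrictions $\varphi_0$ to $Y_\chi$ and $\varphi_1$ to $Y\cap C$. The factor $\chi(\Delta)$ depends on $(b,\varphi)$ only through $b|_{Y_\chi}$ and $\varphi_0$. Hence $\varphi_1$ appears only in the factor $\eta(\varphi_1\lambda)$. Its sum over $\varphi_1$ is $q^{i-r}$ if $\lambda\in Z_\eta$, and zero otherwise.

The matrix $F$ is real and symmetric, so $\Phi_{\chi\eta}$ is Hermitian. Since $\mathcal R$ preserves every summand of an orthogonal decomposition, so does $\mathcal R^t$.
\end{proof}

When $Z=0$, the operator $\Phi_{\chi\eta}$ is a number. Otherwise its order can be as large as $q^{2D}$, and we need the following result.

\begin{proposition}\label{phifast}
The operator $\Phi_{\chi\eta}$ is diagonalized by a fast unitary matrix.
\end{proposition}
\begin{proof}
See appendix~\ref{app}.
\end{proof}

\section{Subspace lattices and Grassmann graphs}\label{s5}

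Let $\mathcal L(T)$ be the lattice of subspaces of an $n$-dimensional $K$-space $T$. Its function space has the orthonormal basis $\{\ket U\}$ and is graded by the \emph{rank} $\dim U$. The number $N_{n,k}$ of subspaces of rank $k$ is at least $q^{k(n-k)}$.

Let $R\ket U$ be the sum of the $\ket{U'}$ with $U'$ covering $U$, and let $L=R^t$. Two distinct subspaces of rank $k$ have a common cover exactly when they cover a common subspace. Therefore
\begin{equation}\label{comm}
LR-RL=[n-k]-[k]\qquad\text{in rank }k.
\end{equation}
A \emph{chain} is a sequence of unit vectors $v_j,\dots,v_{n-j}$, with $v_k$ of rank $k$, such that $Lv_j=Rv_{n-j}=0$ and
\[
Rv_k=a_{jk}v_{k+1},\qquad Lv_{k+1}=a_{jk}v_k,\qquad a_{jk}=\sqrt{q^j[k+1-j][n-j-k]}.
\]
The following lemma is well known, see \cite{Ter,Sri}.

\begin{lemma}\label{chains}
Every graded subspace invariant under $R$ and $L$ has an orthonormal basis which is a union of chains.
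\end{lemma}
\begin{proof}
Take a unit vector $v_j$ of lowest rank $j$ in the subspace. Then $Lv_j=0$, and \eqref{comm} gives $\|Rv_j\|^2=[n-j]-[j]$, so $j\leq n/2$. We have $a_{jk}^2-a_{j,k-1}^2=[n-k]-[k]$. Setting $v_{k+1}=Rv_k/a_{jk}$ for $k<n-j$, induction with \eqref{comm} gives $LRv_k=a_{jk}^2v_k$ for $j\le k\le n-j$. These vectors thus form a chain. Its orthogonal complement in the subspace is again graded and invariant.
\end{proof}

The basis in the next proposition is that of Srinivasan \cite{Sri}. We recall its construction in order to bound its cost.

\begin{proposition}\label{lattice}
There is an orthonormal basis of $\C[\mathcal L(T)]$, made of chains, for which the change of basis in rank $k$ and its inverse cost at most
\[
c\,k(n-k)(\log q)\,N_{n,k}\ \leq\ c\,N_{n,k}\log N_{n,k},
\]
with $c$ an absolute constant.
\end{proposition}
\begin{proof}
We argue by induction on $n$. Write $T=H\oplus Kv$. The subspaces not contained in $H$ are the $U+K(v+h)$, with $U\subseteq H$ and $h\in H/U$. For a character $\theta$ of the additive group of $H$ that is trivial on $U$, put
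\[
\ket{U,\theta}=|H/U|^{-1/2}\sum_{h\in H/U}\theta(h)\,\ket{U+K(v+h)}.
\]
Let $H_\theta$ be the largest $K$-subspace contained in $\ker\theta$. It is a hyperplane of $H$ unless $\theta=1$. Directly from the definitions,
\begin{equation}\label{rec}
R\ket{U,\theta}=\sqrt q\sum_{U'\subseteq H_\theta}\ket{U',\theta},\qquad
R\ket U=|H/U|^{1/2}\ket{U,1}+\sum_{U'\subseteq H}\ket{U'},
\end{equation}
where $U'$ covers $U$ in both sums.

For $\theta\neq1$, the vectors $\ket{U,\theta}$ span a copy of $\C[\mathcal L(H_\theta)]$, with ranks shifted by one and $R$ multiplied by $\sqrt q$. The chains of $\mathcal L(H_\theta)$ give chains of $\mathcal L(T)$.

The vectors $\ket U$ and $\ket{U,1}$ span two copies of $\C[\mathcal L(H)]$. Use the same chain basis in both. By \eqref{rec}, the two copies of a chain span a graded $R$-invariant subspace which has dimension at most two in each rank. All the subspaces obtained so far form an orthogonal decomposition, so they are also $L$-invariant. Lemma~\ref{chains} now completes the basis by means of unitary blocks of order at most two.

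Choosing $v_0=\ket0$ makes the change of basis trivial in ranks $0$ and $n$. For $0<k<n$, it consists of three steps:
\begin{enumerate}
\item the DFTs of the groups $H/U$, which have order $q^{n-k}$;
\item the transforms with parameters $(n-1,k)$, $(n-1,k-1)$ and $(n-2,k-1)$, on disjoint sets of coordinates;
\item the blocks of order at most two.
\end{enumerate}
Let the DFT of order $M\geq2$ cost at most $c_0M\log M$, and take $c=c_0+1$. A coordinate indexed by a subspace of $H$ is not affected by the first step. It is charged at most $ck(n-k-1)\log q+1$ operations. Any other coordinate is charged at most
\[
c_0(n-k)\log q+c(k-1)(n-k)\log q+1
\]
operations. Both numbers are at most $ck(n-k)\log q$. The inverse is obtained by inverting the three steps.
\end{proof}

The Grassmann graph $J_q(n,k)$ has the subspaces of rank $k$ as vertices, two of them being adjacent when they meet in rank $k-1$.

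\begin{theorem}\label{grass}
Every Grassmann graph with $N$ vertices has a Fourier transform which, like its inverse, has cost $O(N\log N)$.
\end{theorem}
\begin{proof}
The adjacency matrix is $RL-[k]$ in rank $k$. It is diagonal in the basis of proposition~\ref{lattice}.
\end{proof}

\begin{corollary}\label{zeta}
\begin{enumerate}
\item[(i)] The inclusion matrix between the subspaces of ranks $k<l$ has cost $O(M\log M)$, where $M=N_{n,k}+N_{n,l}$.
\item[(ii)] The zeta transform $(\zeta f)(U)=\sum_{U'\subseteq U}f(U')$ and its inverse, the M\"obius transform, have cost $O(N\log N)$, where $N=|\mathcal L(T)|$.
\end{enumerate}
\end{corollary}
\begin{proof}
The inclusion matrix is $R^{l-k}/([1][2]\cdots[l-k])$. It sends each chain vector of rank $k$ to a multiple of a chain vector of rank $l$, or to zero. This proves (i). The zeta transform is a polynomial in $R$. In the chain basis, it and its inverse are therefore block diagonal, with blocks of order at most $n+1$. Since $N\geq2^n$, applying these blocks costs $O(N\log N)$.
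\end{proof}

\section{The fast transform on dual polar graphs}\label{s6}

We can now combine the results of the last two sections.

\begin{theorem}\label{main}
Every dual polar graph with $N$ vertices has a Fourier transform which, like its inverse, has cost $O(N\log N)$. The implied constant does not depend on $q$, on $D$ or on the type.
\end{theorem}
\begin{proof}
The transform is the product of four unitary matrices of order $N$.

\emph{Step 1.} For each $Y$, pass to the basis of lemma~\ref{stage}. This is fast.

\emph{Step 2.} For each $(Y,\chi,\eta)$, apply the matrix of proposition~\ref{phifast}, using the same matrix for all $Y$. This is fast. The basis vectors are now the $\ket{Y,\chi,\eta,f}$, where $f$ runs over an orthonormal eigenbasis of $\Phi_{\chi\eta}$.

\emph{Step 3.} Fix $\chi$, $\eta$ and $f$. The subspaces $Y\supseteq Y_{\chi\eta}$ form the lattice $\mathcal L(E/Y_{\chi\eta})$. Apply to it the change of basis of proposition~\ref{lattice}. This is fast.

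\emph{Step 4.} Let $\Phi_{\chi\eta}f=\mu f$, let $(v_k)$ be one of the resulting chains, and put $i=k+\dim Y_{\chi\eta}$. By \eqref{AFR} and proposition~\ref{block},
\[
Av_k=q^{(i+e)/2}a_{jk}\,v_{k+1}+\frac{q^{i-r}\mu-q^i-q^e+1}{q-1}\,v_k+q^{(i-1+e)/2}a_{j,k-1}\,v_{k-1},
\]
where terms outside the chain are zero. Thus $A$ has become a direct sum of Hermitian tridiagonal matrices of order at most $D+1$. Diagonalize each of them. By lemma~\ref{basic}(ii), this costs $O(DN)$ in total, and $N\geq2^D$.
\end{proof}

\begin{corollary}
On a Grassmann graph or a dual polar graph with $N$ vertices, every matrix in the Bose--Mesner algebra has cost $O(N\log N)$. This applies in particular to each distance matrix and to each projector on an eigenspace.
\end{corollary}
\begin{proof}
Such a matrix is $\mathcal F^{-1}\mathcal D\mathcal F$ with $\mathcal D$ diagonal.
\end{proof}

\section{Concluding remarks}

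We have obtained Fourier transforms of cost $O(N\log N)$ on all Grassmann graphs and dual polar graphs. Two further cases follow from the proof of theorem~\ref{main}.

First, the vertex $y(Y,b,m)$ is at distance $\dim Y$ from $x_0$, and steps 1--3 preserve this distance. They therefore reduce every element of the Terwilliger algebra with respect to $x_0$ to blocks of order at most $D+1$. These elements also have cost $O(N\log N)$. The structure of the corresponding modules is studied in \cite{Wor}.

Second, in type $D_D$ we have $F=0$. The adjacency matrix of the half dual polar graph is a linear combination of $A^2$ and the identity, restricted to even $\dim Y$. Diagonalizing in step 4 the squares of the tridiagonal blocks, restricted to even $i$, gives a fast transform on that graph.

Our programs use complex constants, whereas the zeta transforms of \cite{BHK,KKW} use only additions. We do not know whether corollary~\ref{zeta} holds over every ring, and we do not claim that the factor $\log N$ is optimal. It would also be interesting to treat the non-maximal totally singular subspaces, and to turn the four steps into efficient quantum circuits.

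\appendix
\section{Proof of proposition \ref{phifast}}\label{app}

Write $\Phi=\Phi_{\chi\eta}$. The terms of \eqref{Phi} with $\lambda=0$ add up to a multiple of the identity. We may therefore assume that $Z_\eta\neq0$. The type is then $B_D$, ${}^2D_{D+1}$ or ${}^2A_{2D}$, and $\varepsilon=1$. We call the first two types orthogonal and the third unitary.

\subsection*{A normal form}

Let $(e_a)$ be a basis of $Y_\chi$. In the orthogonal types, fix a non-trivial additive character $\psi$ of $K$. Then
\[
\chi(m)=\psi\Big(\sum_{a<a'}S_{aa'}m(e_a,e_{a'})\Big)
\]
for an alternating matrix $S$. In the unitary type, fix a non-trivial character $\psi_0$ of $\Lambda$ and put $\psi(a)=\psi_0(a-\bar a)$. Then
\[
\chi(m)=\psi_0\Big(\sum_{a,a'}S_{aa'}m(e_a,e_{a'})\Big)
\]
for a Hermitian matrix $S$.

In both cases $S$ is non-singular, by the minimality of $Y_\chi$. The classification of alternating and Hermitian matrices gives a basis $u_1,w_1,\dots,u_s,w_s,u_0$ of $Y_\chi$ in which
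\[
\chi(m)=\psi\Big(\sum_{l=1}^sm(u_l,w_l)\Big)\,\psi_0\big(m(u_0,u_0)\big).
\]
The vector $u_0$, and everything that refers to it below, is present only in the unitary type with $r$ odd.

Put $b^+_l=bu_l$, $b^-_l=bw_l$ and $b^0=bu_0$, and define $\varphi^\pm_l$ and $\varphi^0$ in the same way. Set
\[
\gamma(b)=\sum_l\beta_0(b_l^+,b_l^-),\qquad \tau=\beta_0(\lambda,\lambda)-t.
\]
Note that $\tau\neq0$ when $\lambda\neq0$. From \eqref{delta},
\[
\sum_l\Delta(u_l,w_l)-\gamma(b+\varphi\lambda)+\gamma(b)=-\sum_l\varphi^+_l\Big(B_0(\lambda,b_l^-)+\tau\,\ov{\varphi_l^-}\Big).
\]

Expand $f$ as
\[
f(b)=\psi(-\gamma(b))\,|Z|^{-s/2}\sum_{c\in Z^s}\psi\Big(\sum_lB_0(b_l^+,c_l)\Big)\,g_c(b^--c,\ b^0).
\]
Since $B_0$ is non-degenerate, the map $f\mapsto(g_c)$ consists of a diagonal unitary matrix, DFTs of $Z^s$ and a permutation. It is therefore fast.

In these coordinates $\Phi$ preserves $c$. With $z=b^--c$, the variable $\varphi_l^+$ appears only in the factor
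\[
\psi\Big(-\varphi_l^+\big(B_0(\lambda,z_l)+\tau\,\ov{\varphi_l^-}\big)\Big).
\]
For $\lambda\neq0$, summing over $\varphi_l^+$ forces $\varphi_l^-=-B_0(z_l,\lambda)/\bar\tau$. Up to adding a multiple of the identity, $\Phi$ thus acts on each $g_c$ as
\begin{equation}\label{reduced}
q^s\sum_{\lambda\in Z_\eta\setminus\{0\}}\ \sum_{t\in\Lambda}P_{\lambda,t}\otimes\Gamma_{\lambda,t}.
\end{equation}
Here $P_{\lambda,t}$ substitutes $z_l-B_0(z_l,\lambda)\lambda/\bar\tau$ for each $z_l$. The factor $\Gamma_{\lambda,t}$ is $1$ when $u_0$ is absent. Otherwise,
\begin{equation}\label{Gam}
(\Gamma_{\lambda,t}g)(b^0)=\sum_{\varphi^0\in K}\psi_0\Big(t\varphi^0\ov{\varphi^0}+\beta_0(b^0,\lambda)\ov{\varphi^0}-\varphi^0\ov{\beta_0(b^0,\lambda)}\Big)\,g(b^0+\varphi^0\lambda).
\end{equation}
It remains to diagonalize \eqref{reduced}. There are four cases.

\subsection*{The orthogonal types}

Here $t=0$, and $P_{\lambda,0}$ is the substitution by the reflection in $\lambda$.

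\medskip\noindent\textbf{Case (I):} $\dim Z_\eta=1$. All the reflections coincide. The operator \eqref{reduced} is a multiple of the permutation matrix of an involution, and splits into blocks of order at most two.

\medskip\noindent\textbf{Case (II):} $\dim Z_\eta=2$. Identify $Z$ with $\F_{q^2}$ so that $\beta_0(z,z)=z^{q+1}$, and let $\mathbb U$ be the group of elements of norm one. The reflection in $\lambda$ is $z\mapsto-\lambda^{1-q}z^q$. Hence \eqref{reduced} is a multiple of the operator
\[
g(z)\mapsto\sum_{\zeta\in\mathbb U}g(\zeta z^q),
\]
where powers are taken componentwise. This operator preserves the functions supported on any orbit of the group generated by the reflections. Such an orbit is a union of at most two $\mathbb U$-orbits, and the image of the operator consists of $\mathbb U$-invariant functions. Each block therefore has rank at most two. By lemma~\ref{basic}(ii), the blocks are diagonalized at linear cost.

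\subsection*{The unitary type}

Let $q_0=\sqrt q$, write $|a|^2=a\bar a$, and let $\mathbb U=\{\zeta\in K:|\zeta|^2=1\}$. We have $Z_\eta=Z$. We may take $Z=K$ and $\beta_0(z,z')=\kappa z\ov{z'}$ with $\kappa+\bar\kappa=1$.

By the rescaling of moves, every $\lambda\neq0$ contributes to \eqref{reduced} the same amount as $\lambda=1$. For $\lambda=1$, the element $\tau=\kappa-t$ runs over the solutions of $\tau+\bar\tau=1$. The substitution $P_{1,t}$ is then $z\mapsto\zeta z$, where
\[
\zeta=1-1/\bar\tau=-\tau/\bar\tau.
\]
As $t$ varies, $\zeta$ takes each value in $\mathbb U\setminus\{1\}$ once. Write $\Gamma_\zeta$ for $\Gamma_{1,t}$.

Apply the DFT of $\mathbb U$ along each non-zero orbit of $\mathbb U$ on $Z^s$. This is fast, and it diagonalizes all the substitutions $z\mapsto\zeta z$. Up to a scalar factor, \eqref{reduced} becomes a direct sum of blocks
\begin{equation}\label{last}
\sum_{\zeta\neq1}\theta(\zeta)\,\Gamma_\zeta,
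\end{equation}
where $\theta$ is a character of $\mathbb U$.

\medskip\noindent\textbf{Case (III):} $r$ is even. The blocks \eqref{last} have order one, and we are done.

\medskip\noindent\textbf{Case (IV):} $r$ is odd. By \eqref{Gam}, the entries of $\Gamma_\zeta$ are
\begin{equation}\label{kernel}
\Gamma_\zeta(x,x')=\psi_0\Big((\bar\kappa-\tau)|x|^2+(\kappa-\tau)|x'|^2+\tau x\ov{x'}-\bar\tau\bar xx'\Big),\qquad x,x'\in K.
\end{equation}
The following lemma is an instance of the Weil representation \cite{Ger}. We give a proof valid in every characteristic.

\begin{lemma}\label{weil}
The matrices $\rho(1)=I$ and $\rho(\zeta)=-\Gamma_\zeta/q_0$, for $\zeta\neq1$, form a representation of $\mathbb U$ on $\C[K]$. Each character of $\mathbb U$ occurs in it at most $q_0$ times.
\end{lemma}
\begin{proof}
Let $\tau_1,\tau_2$ correspond to $\zeta_1,\zeta_2\neq1$. Put $\delta=1-\tau_1-\tau_2\in\Lambda$ and $h=\tau_1x-\bar\tau_2x''$. Then $(\Gamma_{\zeta_1}\Gamma_{\zeta_2})(x,x'')$ equals
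\[
\psi_0\big((\bar\kappa-\tau_1)|x|^2+(\kappa-\tau_2)|x''|^2\big)\sum_{x'\in K}\psi_0\big(\delta|x'|^2+h\ov{x'}-\bar hx'\big).
\]

We have $\delta=0$ exactly when $\zeta_1\zeta_2=1$. In that case $\bar\tau_2=\tau_1$, and the sum is $q$ for $x=x''$ and zero otherwise. For $x=x''$ the prefactor is $1$. Hence $\Gamma_{\zeta_1}\Gamma_{\zeta_2}=q_0^2I$.

Suppose that $\delta\neq0$. Since $\bar\delta=-\delta$, the argument of $\psi_0$ in the sum is $\delta|x'+h/\delta|^2+|h|^2/\delta$. The norm takes each non-zero value of $\F_{q_0}$ exactly $q_0+1$ times, so
\[
\sum_{a\in K}\psi_0(\delta|a|^2)=1-(q_0+1)=-q_0.
\]
The sum over $x'$ is thus $-q_0\psi_0(|h|^2/\delta)$. Put $\tau_3=-\tau_1\tau_2/\delta$. Then $\tau_3+\bar\tau_3=1$ and $-\tau_3/\bar\tau_3=\zeta_1\zeta_2$. Expanding $|h|^2$, and using $\bar\tau_1-\delta=\tau_2$ and $\bar\tau_2-\delta=\tau_1$, we recover \eqref{kernel} with $\tau=\tau_3$. Therefore $\Gamma_{\zeta_1}\Gamma_{\zeta_2}=-q_0\Gamma_{\zeta_1\zeta_2}$, and $\rho$ is a representation.

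The diagonal entries of $\Gamma_\zeta$ are equal to $1$. The character of $\rho$ is thus $q_0^2$ at $1$ and $-q_0$ elsewhere. It follows that the trivial character does not occur and that every other character occurs $q_0$ times.
\end{proof}

By lemma~\ref{weil}, the block \eqref{last} equals $q_0I-q_0\sum_{\zeta\in\mathbb U}\theta(\zeta)\rho(\zeta)$. It is the sum of a scalar matrix and a matrix of rank at most $q_0$.

By \eqref{kernel}, this block also commutes with the substitutions $x\mapsto\zeta x$. The DFTs of $\mathbb U$ along its $q_0-1$ non-zero orbits on $K$ therefore split it into $q_0+1$ smaller blocks, each of order at most $q_0$. After the scalar is subtracted, the ranks of these smaller blocks add up to at most $q_0$. By lemma~\ref{basic}(ii), all of them are diagonalized with $O(q_0^2)=O(q)$ operations, which is linear in the order of \eqref{last}.

In each of the four cases, $\Phi$ has been diagonalized by a product of a bounded number of fast matrices. \qed

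\begin{thebibliography}{99}

\bibitem{BCT} U.~Baum, M.~Clausen and B.~Tietz. Improved upper complexity bounds for the discrete Fourier transform. \emph{Appl. Algebra Engrg. Comm. Comput.}, 2:35--43, 1991.

\bibitem{BCV} P.-A. Bernard, N.~Cramp\'e and L.~Vinet. The Terwilliger algebra of symplectic dual polar graphs, the subspace lattices and $U_q(sl_2)$. arXiv preprint, 2021.

\bibitem{BHK} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, M.~Koivisto, J.~Nederlof and P.~Parviainen. Fast zeta transforms for lattices with few irreducibles. \emph{ACM Trans. Algorithms}, 12(1), 2016.

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.

\bibitem{DHR} J.~R. Driscoll, D.~M. Healy and D.~N. Rockmore. Fast discrete polynomial transforms with applications to data analysis for distance transitive graphs. \emph{SIAM J. Comput.}, 26:1066--1099, 1997.

\bibitem{Dunkl} C.~F. Dunkl. An addition theorem for some $q$-Hahn polynomials. \emph{Monatsh. Math.}, 85:5--37, 1978.

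\bibitem{Ger} P.~G\'erardin. Weil representations associated to finite fields. \emph{J. Algebra}, 46:54--101, 1977.

\bibitem{IN} R.~Iglesias and M.~Natale. A fast Fourier transform for the Johnson graph. arXiv:1912.09243, 2019.

\bibitem{KKW} P.~Kaski, J.~Kohonen and T.~Westerb\"ack. Fast M\"obius inversion in semimodular lattices and U-labelable posets. arXiv:1603.03889, 2016.

\bibitem{MOR} D.~K. Maslen, M.~E. Orrison and D.~N. Rockmore. Computing isotypic projections with the Lanczos iteration. \emph{SIAM J. Matrix Anal. Appl.}, 25:784--803, 2004.

\bibitem{PW} S.~A. Perles and O.~Weinstein. A fast algorithm for subspace convolution. arXiv:2611.13134, 2026.

\bibitem{SL2} Quasi-linear Fourier transforms for solvable groups and for $SL_2(\F_q)$. arXiv:2612.42441.

\bibitem{Sri} M.~K. Srinivasan. The Goldman--Rota identity and the Grassmann scheme. \emph{Electron. J. Combin.}, 21(1):P1.37, 2014.

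\bibitem{Stanton} D.~Stanton. Three addition theorems for some $q$-Krawtchouk polynomials. \emph{Geom. Dedicata}, 10:403--425, 1981.

\bibitem{Ter} P.~Terwilliger. The incidence algebra of a uniform poset. In \emph{Coding Theory and Design Theory}, pages 193--212. Springer, 1990.

\bibitem{Umans} C.~Umans. Fast generalized DFTs for all finite groups. In \emph{Proc. 60th IEEE FOCS}, 2019.

\bibitem{Wor} C.~Worawannotai. Dual polar graphs, the quantum algebra $U_q(sl_2)$, and Leonard systems of dual $q$-Krawtchouk type. \emph{Linear Algebra Appl.}, 438:443--497, 2013.

\end{thebibliography}
\end{document}
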